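\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\<{\langle}
\def\>{\rangle}

\title{\bf A Short Proof of the Heat Kernel Estimates for\\ Brownian Motion with Varying Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Lou found two-sided estimates, valid for all times, on the heat kernel of Brownian motion on a plane with a half-line attached. We give a short and self-contained proof of these estimates. Differentiating an explicit resolvent shows that the heat kernel at the junction is comparable to the radial heat kernel of ordinary planar Brownian motion. Convolution with hitting time distributions preserves this comparison and carries it away from the junction. The proof needs no Dirichlet forms, local times or Nash inequalities, and no large time estimates on the hitting time of a disk.
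\end{abstract}

\section{Introduction}

The transition density of Brownian motion is the fundamental solution of the heat equation, and its size reflects the geometry of the state space. On a complete Riemannian manifold it has two-sided Gaussian bounds exactly when volume doubling and the Poincar\'e inequality hold \cite{Gr,SC}. Spaces glued from pieces of different dimensions usually violate these conditions, and their heat kernels must be found by other means; see \cite{GS3,GIS,DS}.

A basic example, due to Chen and Lou \cite{CL}, is a plane that carries a half-line, called the pole. Fix $\eps>0$ and $p>0$, and let $D_0:=\{x\in\IR^2:|x|>\eps\}$. The space $E$ is obtained from $\IR^2$ and $\IR_+:=[0,\infty)$ by identifying the disk $\{|x|\le\eps\}$ and the endpoint $0\in\IR_+$ to a single point $a^*$. We put $D_0^*:=D_0\cup\{a^*\}$. The measure $m_p$ is Lebesgue measure on $D_0$ and $p$ times Lebesgue measure on $\IR_+$.

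\begin{dfn}[\cite{CL}]\label{D:1.1}\rm
A Brownian motion with varying dimension (BMVD) is an $m_p$-symmetric diffusion $X=(X_t,\IP_x,\,x\in E)$ such that
\begin{description}
\item{(i)} up to its exit from $D_0$ or from $(0,\infty)$, it is a standard Brownian motion in that set;
\item{(ii)} it is not killed at $a^*$.
\end{description}
\end{dfn}

A path at distance at least $\delta>0$ from $a^*$ is Brownian until it returns to $a^*$, and only finitely many such returns fit into a finite time. A path with finite lifetime would therefore converge to $a^*$, so (ii) says that the lifetime is infinite. The process is constructed in \cite{CL}. We use only its definition. In particular, we prove in Proposition \ref{P:3.2} that it has a jointly continuous symmetric transition density $p(t,x,y)$ with respect to $m_p$.

The statements require some notation. Let $\rho$ be the geodesic distance on $E$ and $|x|_\rho:=\rho(x,a^*)$. Thus $|x|_\rho=|x|-\eps$ on $D_0$ and $|x|_\rho=|x|$ on $\IR_+$. We have $\rho(x,y)=|x-y|\wedge(|x|_\rho+|y|_\rho)$ if $x,y$ both lie in $D_0$ or both lie in $\IR_+$, and $\rho(x,y)=|x|_\rho+|y|_\rho$ otherwise. Set
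$$
\chi_t(x):=1\wedge\frac{|x|_\rho}{\sqrt t},\qquad \log^+t:=\max\{\log t,0\}.
$$
For non-negative $F_i$ and $\Phi_i$, we write $f\approx\sum_iF_ie^{-\Phi_i}$ if there is a constant $C\ge1$ such that
$$
C^{-1}\sum_iF_ie^{-C\Phi_i}\le f\le C\sum_iF_ie^{-\Phi_i/C}.
$$
All constants depend only on $\eps$, $p$ and the number $T$ below.

Our purpose is to give a new proof of the next two theorems, which are Theorems 1.3 and 1.4 of \cite{CL}.

\begin{thm}\label{T:small}
Fix $T>0$. The following estimates hold for $t\in(0,T]$.
\begin{description}
\item{\rm(i)} If $x\in\IR_+$ and $y\in E$, then
$$
p(t,x,y)\approx\frac1{\sqrt t}\,e^{-\rho(x,y)^2/t}.
$$
\item{\rm(ii)} If $x,y\in D_0^*$ and $|x|_\rho+|y|_\rho<1$, then
\begin{equation}\label{e:1.1}
p(t,x,y)\approx\frac1{\sqrt t}\,e^{-\rho(x,y)^2/t}+\frac{\chi_t(x)\chi_t(y)}{t}\,e^{-|x-y|^2/t},
\end{equation}
where the last term is zero if $x$ or $y$ is $a^*$. If $x,y\in D_0^*$ and $|x|_\rho+|y|_\rho\ge1$, then
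\begin{equation}\label{e:1.2}
p(t,x,y)\approx\frac1t\,e^{-\rho(x,y)^2/t}.
\end{equation}
\end{description}
\end{thm}

The two parts of Theorem \ref{T:small} are proved as Theorems \ref{T:4.4} and \ref{T:4.5}. For large times, logarithmic factors appear as soon as one of the points is on the pole.

\begin{thm}\label{T:large}
Fix $T>0$. The following estimates hold for $t\in[T,\infty)$.
\begin{description}
\item{\rm(i)} If $x,y\in D_0^*$, then
$$
p(t,x,y)\approx\frac1t\,e^{-\rho(x,y)^2/t}.
$$
\item{\rm(ii)} If $x\in\IR_+$ and $y\in D_0^*$, then
$$
p(t,x,y)\approx\frac1t\Big(1+\frac{|x|}{\sqrt t}\,\ell(t,y)\Big)e^{-\rho(x,y)^2/t},
\qquad
\ell(t,y):=\begin{cases}\log^+t,&|y|_\rho\le1,\\[2pt]
\log\big(1+\sqrt t/|y|_\rho\big),&|y|_\rho>1.\end{cases}
$$
\item{\rm(iii)} If $x,y\in\IR_+$, then
$$
p(t,x,y)\approx\frac{\chi_t(x)\chi_t(y)}{\sqrt t}\,e^{-|x-y|^2/t}
+\frac1t\Big(1+\frac{(|x|+|y|)\log^+t}{\sqrt t}\Big)e^{-(x^2+y^2)/t}.
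$$
\end{description}
\end{thm}

The three parts of Theorem \ref{T:large} are proved as Theorems \ref{T:5.1}--\ref{T:5.3}. In \cite{CL}, $\log t$ is written in place of $\log^+t$. This is the same for $t\ge1$. For $t<1$ the positive part is needed, since otherwise the bounds are negative for large $|x|$.

The proof in \cite{CL} treats the two time ranges by different methods. For small times, it identifies the signed radial process as a skew Brownian motion with drift, using Fukushima's decomposition and local times, and then applies a perturbation argument. For large times, it reaches the estimate of $p(t,a^*,a^*)$ through a chain of preliminary bounds. These rest on a Nash inequality, on the results of \cite{GS1,U} about the hitting time of a disk, and on a comparison theorem for stochastic differential equations. Ooi \cite{O} extended the estimates to other dimensions, using also $h$-transforms, Faber--Krahn inequalities and the hitting densities of \cite{BMR}. Grigor'yan, Ishiwata and Saloff-Coste \cite{GIS} obtained the analogous large time estimates on manifolds, by combining resolvent bounds with the gluing method of \cite{GS3} and the estimates of \cite{GS1,GS2}. Related models are studied in \cite{LL,L}.

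Our proof rests on one comparison. Let $\mu_x$ be the law of the hitting time of $a^*$ from $x$, and let $p^0$ be the heat kernel killed at $a^*$. With convolution in the time variable,
$$
p(t,x,y)=p^0(t,x,y)+\mu_x*\mu_y*u\,(t),\qquad u(t):=p(t,a^*,a^*).
$$
The Gaussian kernel of $\IR^2$, averaged over rotations, satisfies the same identity with the \emph{same} measures $\mu_x,\mu_y$ and with an explicit function $u_0$ in place of $u$. The Laplace transform of $u$ is explicit, and one differentiation shows that $u$ and $u_0$ are comparable on all of $(0,\infty)$. Hence, on the plane, the rotational average of $p$ is comparable to that of the Gaussian kernel. The large time behavior of $\mu_x$, which is the delicate input of the earlier proofs, never has to be determined.

Several ingredients come from earlier work. The decomposition at the hitting time of $a^*$, the use of rotational symmetry, and the splitting of the integral in Theorem \ref{T:5.2} are in \cite{CL}. The double convolution is written out in \cite{O}. Lemma \ref{L:3.1} is a case of the resolvent formula of Fukushima and Tanaka \cite{FT}. Differentiating in the resolvent parameter to remove a logarithm is an idea of \cite{GIS}, and Kasahara and Kotani \cite{KK} found on-diagonal estimates for glued Bessel processes from Stieltjes transforms. We have not seen the comparison of $u$ with $u_0$ used before. Everything except textbook facts on Brownian motion and Bessel functions is proved below.

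Section 2 collects what we need about ordinary Brownian motion. In Section 3 we construct the heat kernel and estimate it at $a^*$. Section 4 contains the comparison with planar Brownian motion and the small time estimates, and Section 5 the large time estimates.

Throughout, we abbreviate
$$
a:=|x|_\rho,\qquad b:=|y|_\rho,\qquad \rho:=\rho(x,y).
$$
We write $f\lesssim g$ if $f\le cg$ for a constant $c$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The constant $c$ may change between occurrences. Since $1+r\le C_\delta e^{\delta r^2}$ for every $\delta>0$, a fixed power of $1+d/\sqrt t$ in front of $e^{-d^2/t}$ does not affect a relation $\approx$. We say that such a factor is \emph{absorbed}.

\section{Preliminaries}

For a measure $\mu$ on $[0,\infty)$ and a function $f\ge0$ on $(0,\infty)$, let $\mu*f(t):=\int_{[0,t)}f(t-s)\,\mu(ds)$. If $f_1\asymp f_2$ on $(0,T]$ or on $(0,\infty)$, then $\mu*f_1\asymp\mu*f_2$ on the same interval, with the same constants. We write $\wh f(\lambda)$ for the Laplace transform of $f$, and always put $k:=\sqrt{2\lambda}$.

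The classical formulas quoted in this section can be found in \cite{BS,PS,RY}. For $r\ge0$, let $\nu_r$ be the law of the hitting time of $0$ by one-dimensional Brownian motion started at $r$. Thus $\nu_0=\delta_0$, and $\nu_r(ds)=r(2\pi s^3)^{-1/2}e^{-r^2/2s}\,ds$ for $r>0$. Let $\gamma_r(t):=(2\pi t)^{-1/2}e^{-r^2/2t}$. The Laplace transforms of $\nu_r$ and $\gamma_r$ are $e^{-kr}$ and $e^{-kr}/k$, so
\begin{equation}\label{e:2.1}
\nu_r*\nu_{r'}=\nu_{r+r'},\qquad \nu_r*\gamma_0=\gamma_r .
\end{equation}

Let $\sigma:=\inf\{t\ge0:X_t=a^*\}$, and let $\mu_x$ be its law under $\IP_x$. For $x\in\IR_+$ we have $\mu_x=\nu_a$. For $x\in D_0$, $\mu_x$ is the law of the hitting time of the disk by planar Brownian motion. Hence $\sigma<\infty$ almost surely, and
\begin{equation}\label{e:2.2}
h_\lambda(x):=\IE_x\big[e^{-\lambda\sigma}\big]=
\begin{cases}e^{-kx},&x\in\IR_+,\\ K_0(k|x|)/K_0(k\eps),&x\in D_0.\end{cases}
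\end{equation}
Here and below $K_0,K_1$ are the modified Bessel functions of the second kind.

Let $p^0(t,x,y)$ be the density, with respect to $m_p$, of Brownian motion killed on leaving $D_0$ or $(0,\infty)$. We set it equal to zero unless $x,y$ both lie in $D_0$ or both lie in $(0,\infty)$. It is symmetric and continuous on $(0,\infty)\times E\times E$. By the reflection principle,
\begin{equation}\label{e:2.3}
p^0(t,x,y)=\frac{\gamma_{|x-y|}(t)-\gamma_{x+y}(t)}{p}=\frac{\gamma_{|x-y|}(t)}{p}\big(1-e^{-2xy/t}\big),\qquad x,y\in\IR_+ .
\end{equation}

The first lemma is a form of the absolute continuity relation between Bessel processes \cite[Chapter XI]{RY}. It will be used only on bounded time intervals. Let $w(x):=(\eps/|x|)^{1/2}$ on $D_0$ and $w(x):=1$ on $\IR_+$.

\begin{lem}\label{L:2.1}
For all $x,y\in E$,
$$
w(x)w(y)\,\nu_{a+b}(ds)\le\mu_x*\mu_y(ds)\le w(x)w(y)\,e^{s/(8\eps^2)}\,\nu_{a+b}(ds).
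$$
\end{lem}

\begin{proof}
By \eqref{e:2.1} it suffices to treat $y=a^*$ and $x\in D_0$. The modulus of planar Brownian motion is a one-dimensional Brownian motion with drift $1/(2r)$ at the point $r$, and this drift is bounded until the level $\eps$ is reached. Let $W$ be a one-dimensional Brownian motion started at $|x|$, and $\tau$ its hitting time of $\eps$. Girsanov's theorem and It\^o's formula for $\log W$ give
$$
\mu_x(ds)=\IE\Big[\exp\Big(\int_0^\tau\frac{dW_r}{2W_r}-\int_0^\tau\frac{dr}{8W_r^2}\Big);\tau\in ds\Big]
=w(x)\,\IE\Big[\exp\Big(\int_0^\tau\frac{dr}{8W_r^2}\Big);\tau\in ds\Big].
$$
The last integral lies between $0$ and $\tau/(8\eps^2)$, and $\tau$ has law $\nu_a$.
\end{proof}

Let $g(t,x,y):=(2\pi t)^{-1}e^{-|x-y|^2/2t}$ be the Gaussian kernel of $\IR^2$. For a kernel $f(t,x,y)$, let $\<f\>(t,x,y)$ be its average over all rotations of $y$ about the origin; rotations fix $a^*$. When $|x|=\eps+a$ and $|y|=\eps+b$, the average $\<g\>(t,x,y)$ equals
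\begin{equation}\label{e:2.4}
q(t,a,b):=\frac{e^{-(a-b)^2/2t}}{2\pi t}\int_{-\pi}^{\pi}e^{-(\eps+a)(\eps+b)(1-\cos\theta)/t}\,\frac{d\theta}{2\pi}
\asymp\frac{e^{-(a-b)^2/2t}}{\sqrt{t\big(t+(\eps+a)(\eps+b)\big)}},
\end{equation}
where we used $1-\cos\theta\asymp\theta^2$. Since $|a-b|\le|x-y|\le a+b+2\eps$, we also have
\begin{equation}\label{e:2.5}
\frac1{2\pi t}\,e^{-(a+b+2\eps)^2/2t}\le q(t,a,b)\le\frac1{2\pi t}\,e^{-(a-b)^2/2t}.
\end{equation}
Put $u_0(t):=q(t,0,0)$. By \eqref{e:2.4}, $u_0(t)\asymp1/(\sqrt t+t)$.

\begin{lem}\label{L:2.2}
For $t>0$ and $x,y\in D_0^*$,
$$
q(t,a,b)=\<p^0\>(t,x,y)+\mu_x*\mu_y*u_0(t).
$$
In particular, $\mu_y*u_0=q(\cdot,0,b)$.
\end{lem}

\begin{proof}
Let $B$ be planar Brownian motion and $\tau$ its hitting time of the disk. Hunt's formula states that
$$
g(t,x,y)=p^0(t,x,y)+\IE_x\big[g(t-\tau,B_\tau,y);\tau<t\big]\qquad\text{for }|x|,|y|\ge\eps,
$$
with $p^0=0$ if either point is on the circle. Averaging over rotations of $y$ gives
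$$
q(t,a,b)=\<p^0\>(t,x,y)+\mu_x*q(\cdot,0,b)(t).
$$
For $b=0$ this reads $q(\cdot,a,0)=\mu_x*u_0$. By the symmetry of $q$ we get $q(\cdot,0,b)=\mu_y*u_0$, and we substitute this in the last display.
\end{proof}

Estimates of the next kind are known for general smooth domains \cite{Z,CKP}. We include a direct proof for $D_0$. Its second half uses the exponential weights of Davies \cite{D}.

\begin{lem}\label{L:2.3}
For $x,y\in D_0$,
\begin{align}
p^0(t,x,y)&\gtrsim t^{-1}\chi_t(x)\chi_t(y)\,e^{-c|x-y|^2/t}&&\text{for all }t>0,\label{e:2.6}\\
p^0(t,x,y)&\lesssim t^{-1}\chi_t(x)\chi_t(y)\,e^{-|x-y|^2/4t}&&\text{for }t\le T.\label{e:2.7}
\end{align}
\end{lem}

\begin{proof}
{\it Lower bound.} For a unit vector $e$, the half-plane $H_e:=\{z:z\cdot e>\eps\}$ lies in $D_0$. By the reflection principle,
\begin{equation}\label{e:2.8}
p^0(s,z,z')\ge g(s,z,z')\big(1-e^{-2(z\cdot e-\eps)(z'\cdot e-\eps)/s}\big)\qquad\text{for }z,z'\in H_e .
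\end{equation}
We may assume $|x|\le|y|$. Let $e_0=x/|x|$, $e_1$, $e_2$, $e_3=y/|y|$ be equally spaced along a shortest arc of the unit circle. The angle $\theta$ between consecutive ones satisfies $\theta\le\pi/3$ and $|x|\theta\le2|x|\sin(3\theta/2)\le|x-y|$. Put $d:=|x-y|+\sqrt t$. For $i=1,2$, let $U_i$ be the disk with center $(|x|+4d)e_i$ and radius $\sqrt t$. For $z\in U_i$ and $|j-i|\le1$, we have $|z-x|\le7d$ and, since $\cos\theta\ge\max\{1/2,1-\theta\}$,
$$
z\cdot e_j-\eps\ge2d+|x|(1-\theta)-\sqrt t-\eps\ge d\ge\sqrt t .
$$
Applying \eqref{e:2.8} with $e=e_0,e_1,e_3$ in turn, we get for $z\in U_1$ and $z'\in U_2$
$$
p^0(t/3,x,z)\,p^0(t/3,z,z')\,p^0(t/3,z',y)\gtrsim t^{-3}\chi_t(x)\chi_t(y)\,e^{-cd^2/t}.
$$
Integration over $U_1\times U_2$ gives \eqref{e:2.6}.

{\it Upper bound.} Let $\xi:=(y-x)/t$. Brownian motion with drift $\pm\xi$, killed on leaving $D_0$, has density $p^{\pm}(s,z,z'):=p^0(s,z,z')e^{\pm\xi\cdot(z'-z)-|\xi|^2s/2}$. We have $p^+(s,z,z')=p^-(s,z',z)\le1/(2\pi s)$. Splitting $t$ into three equal parts gives
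\begin{equation}\label{e:2.9}
e^{|x-y|^2/2t}p^0(t,x,y)=p^+(t,x,y)\le\frac3{2\pi t}\,S^+(x)\,S^-(y),
\end{equation}
where $S^\pm(z):=\int_{D_0}p^\pm(t/3,z,z')\,dz'$ is the probability of surviving to time $t/3$.

Start the process with drift $\xi$ at $x$. By It\^o's formula, until it is killed its distance from the disk is at most $a+W_s+vs$, where $W$ is a one-dimensional Brownian motion from $0$ and $v:=|\xi|+1/(2\eps)$. The first zero of $a+W_s+vs$ has density $a(2\pi s^3)^{-1/2}e^{-(a+vs)^2/2s}$, of total mass $e^{-2av}$. Hence for $t\le T$,
$$
S^+(x)\le1-e^{-2av}+\int_{t/3}^\infty as^{-3/2}\,ds\lesssim\frac a{\sqrt t}\Big(1+\frac{|x-y|}{\sqrt t}\Big).
$$
As $S^+\le1$, we may replace $a/\sqrt t$ by $\chi_t(x)$ here. The same argument applies to $S^-(y)$, and \eqref{e:2.7} follows from \eqref{e:2.9}.
\end{proof}

The last lemma will let us replace $a+b$ by $\rho$ in lower bounds.

\begin{lem}\label{L:2.4}
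For every $t>0$ and $x,y\in D_0^*$, at least one of the following holds:
$$
{\rm(A)}\quad p^0(t,x,y)\gtrsim t^{-1}e^{-c\rho^2/t};\qquad\qquad{\rm(B)}\quad(a+b)^2/t\le2\rho^2/t+8 .
$$
\end{lem}

\begin{proof}
If (B) fails, then $a+b>\rho+2\sqrt t$. So $x,y\in D_0$ and $\rho=|x-y|\ge|a-b|$, whence $a\wedge b>\sqrt t$. Now \eqref{e:2.6} gives (A).
\end{proof}

\section{Resolvent Formula and On-diagonal Estimate}

Let $P_t$ and $G_\lambda$ be the semigroup and resolvent of $X$. Let $G^0_\lambda$ be the resolvent of $X$ killed at $\sigma$, and write $(f_1,f_2):=\int_Ef_1f_2\,dm_p$. We use the following properties of Bessel functions \cite[Chapter 10]{NIST}:
\begin{itemize}
\item $K_0'=-K_1$, $(zK_1)'=-zK_0$, and $K_0$, $K_1$ decay exponentially at infinity;
\item the ratio $R:=K_1/K_0$ exceeds $1$ on $(0,\infty)$, and
\end{itemize}
\begin{equation}\label{e:3.1}
R(z)\sim\frac1{z\log(1/z)}\quad\text{as }z\to0,\qquad R(z)=1+\frac1{2z}+O(z^{-2})\quad\text{as }z\to\infty .
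\end{equation}
Integrating \eqref{e:2.2} in polar coordinates gives
\begin{equation}\label{e:3.2}
\psi(\lambda):=\lambda\,(1,h_\lambda)=\frac k2\big(p+2\pi\eps R(\eps k)\big).
\end{equation}

\begin{lem}\label{L:3.1}
For every $x\in E$ and every bounded integrable Borel function $f\ge0$,
$$
G_\lambda f(x)=G^0_\lambda f(x)+\frac{h_\lambda(x)\,(h_\lambda,f)}{\psi(\lambda)} .
$$
\end{lem}

\begin{proof}
The strong Markov property at $\sigma$ gives $G_\lambda f=G^0_\lambda f+h_\lambda\,G_\lambda f(a^*)$. Both $G_\lambda$ and $G^0_\lambda$ are symmetric. So for any other such function $\varphi$,
$$
(\varphi,h_\lambda)\,G_\lambda f(a^*)=(f,h_\lambda)\,G_\lambda\varphi(a^*).
$$
Let $\varphi\uparrow1$. As the lifetime is infinite, $G_\lambda1=1/\lambda$, and we get $G_\lambda f(a^*)=(f,h_\lambda)/\psi(\lambda)$.
\end{proof}

\begin{prop}\label{P:3.2}
There is a continuous non-increasing function $u\ge0$ on $(0,\infty)$ with $\wh u=1/\psi$. The function
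\begin{equation}\label{e:3.3}
p(t,x,y):=p^0(t,x,y)+\overline p(t,x,y),\qquad\text{where }\ \overline p(t,x,y):=\mu_x*\mu_y*u\,(t),
\end{equation}
is symmetric and jointly continuous, and it is the transition density of $X$ with respect to $m_p$.
\end{prop}

\begin{proof}
Let $f_n$ be $n/p$ times the indicator of $(0,1/n)\subset\IR_+$. By the spectral theorem, $u_n(t):=(f_n,P_tf_n)$ is non-negative, non-increasing and convex. By Lemma \ref{L:3.1},
$$
\wh u_n(\lambda)=(f_n,G^0_\lambda f_n)+(f_n,h_\lambda)^2/\psi(\lambda).
$$
On the pole, $G^0_\lambda$ has kernel $(e^{-k|x-y|}-e^{-k(x+y)})/(pk)$. Also $\psi\ge pk/2$. Hence $\wh u_n\to1/\psi$ and $\wh u_n\le3/(pk)$. By monotonicity, $u_n(t)\le(e/t)\,\wh u_n(1/t)\lesssim t^{-1/2}$ uniformly in $n$. By Helly's theorem a subsequence converges pointwise. The limit $u$ is non-increasing and convex, hence continuous, and $u(t)\lesssim t^{-1/2}$. Dominated convergence gives $\wh u=1/\psi$.

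The measure $\mu_x*\mu_y$ depends weakly continuously on $(x,y)$, because $h_\lambda$ is continuous on $E$. The function $u_\delta(s):=(1\wedge s/\delta)u(s)$, extended by zero to $s\le0$, is bounded and uniformly continuous. So $\mu_x*\mu_y*u_\delta(t)$ is jointly continuous. By Lemma \ref{L:2.1}, $\mu_x*\mu_y$ has a density on $(0,\infty)$ that is at most $s^{-1}e^{s/(8\eps^2)}$. Therefore $\mu_x*\mu_y*(u-u_\delta)(t)=O(\sqrt\delta)$ as $\delta\to0$, uniformly in $x,y$ and locally uniformly in $t>0$. Thus $\overline p$ and $p$ are continuous.

Finally, let $0\le f\in C_c(E)$ and $x\in E$. The functions $t\mapsto P_tf(x)$ and $t\mapsto\int p(t,x,y)f(y)\,m_p(dy)$ are continuous. By Lemma \ref{L:3.1} they have the same Laplace transform, so they are equal.
\end{proof}

Note that $u(t)=p(t,a^*,a^*)$. The next theorem is the only place where the pole and the plane have to be weighed against each other.

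\begin{thm}\label{T:3.3}
For all $t>0$,
$$
u(t)\asymp\frac1{\sqrt t+t}\asymp u_0(t).
$$
\end{thm}

\begin{proof}
Put $z:=\eps k$. Since $(zR)'=z(R^2-1)$ and $dk/d\lambda=1/k$, differentiating $\wh u=1/\psi$ gives
$$
\int_0^\infty se^{-\lambda s}u(s)\,ds=\frac{\psi'(\lambda)}{\psi(\lambda)^2}=\frac{2F(z)}{k^3},
\qquad F(z):=\frac{p+2\pi\eps z\,(R(z)^2-1)}{(p+2\pi\eps R(z))^2}.
$$
The function $F$ is positive and continuous. By \eqref{e:3.1}, $F(z)\to1/(p+2\pi\eps)$ as $z\to\infty$. As $z\to0$, both $R$ and $zR^2$ tend to infinity, so $F(z)\sim z/(2\pi\eps)$; this is where the logarithms cancel. Hence $F(z)\asymp k/(1+k)$. Taking $\lambda=1/t$, we find constants $c_1,c_2>0$ such that
\begin{equation}\label{e:3.4}
c_1t\,\phi(t)\le\int_0^\infty se^{-s/t}u(s)\,ds\le c_2t\,\phi(t),\qquad\phi(t):=\frac{\sqrt t}{1+\sqrt t}.
\end{equation}
As $u$ is non-increasing, the integral is at least $t^2u(t)/(2e)$. So $tu(t)\le c_3\phi(t)$, with $c_3:=2ec_2$.

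For the lower bound, let $\delta:=c_1/(2c_3)<1$ and split the integral at $\delta t$. Using the upper bound and the monotonicity of $\phi$ and $u$, we get
$$
c_1t\,\phi(t)\le c_3\,\delta t\,\phi(t)+t^2u(\delta t).
$$
Hence $tu(\delta t)\ge\frac12c_1\phi(t)\ge\frac12c_1\phi(\delta t)$ for every $t>0$. We conclude that $u(t)\asymp\phi(t)/t=1/(\sqrt t+t)$.
\end{proof}

\section{Comparison with Planar Brownian Motion and Small Time Estimate}

We first carry Theorem \ref{T:3.3} from $a^*$ to the rest of the plane.

\begin{prop}\label{P:4.1}
For all $t>0$ and $x,y\in D_0^*$,
$$
\<p\>(t,x,y)\asymp q(t,a,b)\qquad\text{and}\qquad p(t,a^*,y)\asymp q(t,0,b).
$$
\end{prop}

\begin{proof}
By Theorem \ref{T:3.3}, $\overline p(t,x,y)\asymp\mu_x*\mu_y*u_0(t)$. Both sides are unchanged when $y$ is rotated. Add $\<p^0\>(t,x,y)$ and apply Lemma \ref{L:2.2}. The second relation is the case $x=a^*$.
\end{proof}

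\begin{prop}\label{P:4.2}
For all $t>0$ and $x,y\in D_0^*$, we have $p(t,x,y)\lesssim t^{-1}e^{-\rho^2/8t}$.
\end{prop}

\begin{proof}
The bound holds for $p^0$, because $p^0\le g$. For $\overline p$ we may assume $a\le b$, so that $\rho\le2b$. It suffices to show that $\overline p(t,x,y)\lesssim t^{-1}e^{-b^2/2t}$. If $b^2\le2t$, this follows from $\overline p\le\<p\>\asymp q\le1/(2\pi t)$. If $b^2>2t$, then $s^{-1}e^{-b^2/2s}$ is increasing on $(0,t]$. By Proposition \ref{P:4.1} and \eqref{e:2.5},
$$
\overline p(t,x,y)=\mu_x*p(\cdot,a^*,y)(t)\lesssim\sup_{s\le t}q(s,0,b)\lesssim t^{-1}e^{-b^2/2t}.\qedhere
$$
\end{proof}

In the rest of this section, $t\in(0,T]$. In this range $\overline p$ is given by one formula on all of $E$.

\begin{prop}\label{P:4.3}
For all $x,y\in E$,
$$
\overline p(t,x,y)\asymp w(x)w(y)\,\gamma_{a+b}(t)\approx t^{-1/2}e^{-(a+b)^2/t}.
$$
\end{prop}

\begin{proof}
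By Theorem \ref{T:3.3}, $u\asymp\gamma_0$ on $(0,T]$. The first relation now follows from Lemma \ref{L:2.1} and \eqref{e:2.1}. Since $1\le w(x)^{-2}\le1+a/\eps\lesssim1+a/\sqrt t$, and likewise for $y$, the factor $w(x)w(y)$ is absorbed.
\end{proof}

\begin{thm}\label{T:4.4}
If $x\in\IR_+$ and $y\in E$, then $p(t,x,y)\approx t^{-1/2}e^{-\rho^2/t}$.
\end{thm}

\begin{proof}
If $y\in D_0$, then $p=\overline p$ and $\rho=a+b$, so Proposition \ref{P:4.3} applies. If $y\in\IR_+$, then \eqref{e:2.3} and Proposition \ref{P:4.3} give
$$
p(t,x,y)\asymp\big(\gamma_{|x-y|}(t)-\gamma_{x+y}(t)\big)+\gamma_{x+y}(t)=\gamma_\rho(t).\qedhere
$$
\end{proof}

\begin{thm}\label{T:4.5}
Let $x,y\in D_0^*$. Then \eqref{e:1.1} holds. If $a+b\ge1$, then \eqref{e:1.2} holds as well.
\end{thm}

\begin{proof}
Since $\rho\le a+b$, the upper bound in \eqref{e:1.1} follows from Proposition \ref{P:4.3} and \eqref{e:2.7}. The upper bound in \eqref{e:1.2} is Proposition \ref{P:4.2}. By \eqref{e:2.6}, $p$ dominates the second term of \eqref{e:1.1}. It remains to show that
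$$
p(t,x,y)\gtrsim t^{-1/2}e^{-c\rho^2/t},\qquad\text{and}\qquad p(t,x,y)\gtrsim t^{-1}e^{-c\rho^2/t}\quad\text{if }a+b\ge1 .
$$
In case (A) of Lemma \ref{L:2.4} both bounds hold, because $t^{-1}\ge(Tt)^{-1/2}$. In case (B) it suffices to prove them with $a+b$ in place of $\rho$. The first is then Proposition \ref{P:4.3}. The second follows from the first, since the extra factor $t^{-1/2}\le(a+b)/\sqrt t$ is absorbed.
\end{proof}

This proves Theorem \ref{T:small}.

\section{Large Time Heat Kernel Estimates}

Throughout this section, $t\ge T$.

\begin{thm}\label{T:5.1}
If $x,y\in D_0^*$, then $p(t,x,y)\approx t^{-1}e^{-\rho^2/t}$.
\end{thm}

\begin{proof}
The upper bound is Proposition \ref{P:4.2}. By Lemma \ref{L:2.4}, the lower bound follows once we show that $p(t,x,y)\gtrsim t^{-1}e^{-3(a+b)^2/t}$.

Let $A:=\{z\in D_0:\sqrt t\le|z|_\rho\le2\sqrt t\}$. Its area is at least $3\pi t$, and its diameter is $4\sqrt t+2\eps\lesssim\sqrt t$. By \eqref{e:2.6}, $p(t/3,z,z')\gtrsim1/t$ for $z,z'\in A$. Since $A$ is invariant under rotations, Proposition \ref{P:4.1} and \eqref{e:2.5} give
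$$
\int_Ap(t/3,x,z)\,dz\asymp\int_Aq(t/3,a,|z|_\rho)\,dz\gtrsim e^{-3(a+2\sqrt t+2\eps)^2/2t}\gtrsim e^{-3a^2/t}.
$$
The same holds for $y$, with $b$ in place of $a$. By the Chapman--Kolmogorov equation,
$$
p(t,x,y)\ge\int_A\int_Ap(t/3,x,z)\,p(t/3,z,z')\,p(t/3,z',y)\,dz\,dz'\gtrsim t^{-1}e^{-3(a^2+b^2)/t}.\qedhere
$$
\end{proof}

When one point is on the pole, the heat kernel is comparable to a convolution of two elementary functions.

\begin{thm}\label{T:5.2}
If $x\in\IR_+$ and $y\in D_0^*$, then
$$
p(t,x,y)\approx\frac1t\Big(1+\frac a{\sqrt t}\,\ell(t,y)\Big)e^{-\rho^2/t}.
$$
\end{thm}

\begin{proof}
Here $p^0=0$, $\mu_x=\nu_a$ and $\rho^2=(a+b)^2\asymp a^2+b^2$. By \eqref{e:3.3}, Proposition \ref{P:4.1} and \eqref{e:2.4},
$$
p(t,x,y)=\nu_a*p(\cdot,a^*,y)(t)\asymp\int_{[0,t)}\kappa(t-s)\,\nu_a(ds),\qquad
\kappa(s):=\frac{e^{-b^2/2s}}{\sqrt{s(s+1+b)}}.
$$
We split the integral at $t/2$. For $s\le t/2$ we have $\kappa(t-s)\approx t^{-1}e^{-b^2/t}$, because the factor $1+(1+b)/t\lesssim1+b/\sqrt t$ is absorbed. Also $\nu_a([0,t/2])=\IP(|N|\ge a\sqrt{2/t})\approx e^{-a^2/t}$, where $N$ is standard normal. For $t/2<s<t$, the density of $\nu_a$ is $\approx at^{-3/2}e^{-a^2/t}$. Hence
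\begin{equation}\label{e:5.1}
p(t,x,y)\approx\frac1t\,e^{-\rho^2/t}+\frac{aJ}{t^{3/2}}\,e^{-a^2/t},\qquad J:=\int_0^{t/2}\kappa(s)\,ds .
\end{equation}

Put $L:=\log^+\big(t/(2(1+b)^2)\big)$. We claim that
\begin{equation}\label{e:5.2}
L\lesssim J\lesssim(1+L)\,e^{-b^2/2t}.
\end{equation}
The lower bound holds because $\kappa(s)\gtrsim1/s$ for $s\ge(1+b)^2$. For the upper bound, note that for $s\le t/2$,
$$
\kappa(s)\le e^{-b^2/2t}\,\frac{e^{-b^2/4s}}{\sqrt{s(s+1)}}.
$$
The last fraction is at most $1/s$, so its integral over $\{(1+b)^2\le s\le t/2\}$ is at most $L$. Its integral over $(0,(1+b)^2)$ is at most $\int_0^4s^{-1/2}ds$ if $b\le1$. If $b>1$, it is at most $\int_0^4s^{-1}e^{-1/(4s)}ds$, by scaling. This proves \eqref{e:5.2}.

By \eqref{e:5.1} and \eqref{e:5.2},
$$
\frac1t\Big(1+\frac a{\sqrt t}L\Big)e^{-c\rho^2/t}\lesssim p(t,x,y)\lesssim\frac1t\Big(1+\frac a{\sqrt t}(1+L)\Big)e^{-\rho^2/(ct)}.
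$$
For any $M\ge0$, the ratio of $1+\frac a{\sqrt t}(1+M)$ to $1+\frac a{\sqrt t}M$ lies between $1$ and $1+a/\sqrt t$, so it is absorbed. Apply this with $M=L$ and with $M=\ell(t,y)$. Since $1+L\asymp1+\ell(t,y)$, the theorem follows.
\end{proof}

\begin{thm}\label{T:5.3}
If $x,y\in\IR_+$, then
$$
p(t,x,y)\approx\frac{\chi_t(x)\chi_t(y)}{\sqrt t}\,e^{-|x-y|^2/t}+\frac1t\Big(1+\frac{(x+y)\log^+t}{\sqrt t}\Big)e^{-(x^2+y^2)/t}.
$$
\end{thm}

\begin{proof}
By \eqref{e:2.1}, $\overline p(t,x,y)=\nu_{x+y}*u(t)=p(t,x+y,a^*)$. So Theorem \ref{T:5.2} gives the second term. By \eqref{e:2.3}, $p^0(t,x,y)\asymp(1\wedge xy/t)\,\gamma_{|x-y|}(t)$. This gives the first term, because
$$
\chi_t(x)\chi_t(y)\le1\wedge\frac{xy}t\le\chi_t(x)\chi_t(y)\Big(1+\frac{|x-y|}{\sqrt t}\Big).
$$
To check these inequalities, assume $x\le y$. The first two expressions are equal unless $x<\sqrt t<y$. In that case $\chi_t(x)\chi_t(y)=x/\sqrt t$ and $1\le y/\sqrt t\le1+(y-x)/\sqrt t$.
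\end{proof}

Theorems \ref{T:5.1}--\ref{T:5.3} prove Theorem \ref{T:large}.

\end{document}
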